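\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{ntt}{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hei}{\mathrm{ht}}
\newcommand{\sym}{\mathrm{sym}^2}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\medskip\noindent$\bullet$ \underline{Step #1}:}

\begin{document}

\title[The height formula for singular moduli]{On the error term in the height formula for singular moduli}
\author{Claude}
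\date{Autonomous unpublished manuscript}

\begin{abstract}
For a fundamental discriminant $D<0$, write
\[ \frac{L'}{L}(1,\chi_D)=\frac16\,\mathrm{height}(j(\tau_D))-\frac12\log|D|+C+\Err(D). \]
T\'afula proved that $\Err(D)=o(1)$, and a theorem of Humphries gives $\Err(D)\ll|D|^{-1/12+\eps}$. We show unconditionally that the true exponent on average is $1/4$: we have $\sum_{|D|\le X}\Err(D)^2\sim\mathcal V\sqrt X$ with $\mathcal V>0$. The typical error is smaller still, since $|D|^{1/4}|\Err(D)|$ has mean $\ll(\log\log X)^{-1/4}$. On the other hand, this quantity exceeds $\exp(c(\log|D|)^{1/3})$ infinitely often.
\end{abstract}
\maketitle

\section{Introduction}
In 2019, building on Granville--Stark \cite{GS}, T\'afula \cite{Taf} related $\frac{L'}{L}(1,\chi_D)$ to the height of a singular modulus with an error tending to zero (see also the earlier asymptotic of Templier \cite{Tem}). For a fundamental discriminant $D<0$, let $\tau_D=\frac12(D+\sqrt D)$, let $\hei$ be the absolute logarithmic height, and define $\Err(D)$ by
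\begin{equation}\label{main}
\frac{L'}{L}(1,\chi_D)=\frac16\,\hei(j(\tau_D))-\frac12\log|D|+C+\Err(D),
\end{equation}
where $C=-1.057770\ldots$ is the constant of \cite[Theorem 1.1]{Taf}. That theorem says that $\Err(D)=o(1)$. It was used to deduce zero-free intervals from a uniform $abc$-conjecture. This application has been overtaken by the unconditional zero-free regions announced in \cite{O1,O2} (see also \cite{Gra}). Those results control the left side of \eqref{main} rather than $\Err(D)$, and we do not use them.

The quantity $\Err(D)$ is the mean of a fixed Lipschitz function over the Heegner points of discriminant $D$ (see \eqref{EPhi}). Humphries' bound \cite{Hum} for the Wasserstein distance in Duke's theorem therefore gives
\begin{equation}\label{weyl}
\Err(D)\ll|D|^{-1/12+\eps},
\end{equation}
and $\Err(D)\ll|D|^{-1/4+\eps}$ under the generalized Lindel\"of hypothesis. We prove with no hypothesis that $1/4$ is the exact exponent on average.

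\begin{thm}\label{T1}
There is a constant $\mathcal V>0$, given in \eqref{V}, such that, as $X\to\infty$,
\[ \sum_{|D|\le X}\Err(D)^2\sim\mathcal V\,X^{1/2}. \]
Moreover, $\sum_{|D|\le X}\Err(D)^4\ll X^{\eps}$.
\end{thm}

The mean square comes from a sparse set of discriminants. For the others there is more than square-root cancellation among the $|D|^{1/2+o(1)}$ Heegner points:

\begin{thm}\label{T2}
For $X\ge 10$ we have
\[ \sum_{|D|\le X}|\Err(D)|\ll\frac{X^{3/4}}{(\log\log X)^{1/4}}. \]
\end{thm}

In the opposite direction, no bound $\Err(D)\ll|D|^{-1/4}(\log|D|)^A$ holds for all $D$:

\begin{thm}\label{T3}
There is $c>0$ such that, for every large $X$, some $D$ with $X\le|D|\le2X$ satisfies
$|\Err(D)|\ge|D|^{-1/4}\exp\big(c(\log|D|)^{1/3}\big)$.
\end{thm}

\subsection{Main corollary}
These theorems give the following form of \eqref{main}.

\begin{cor}
Let $K\ge1$ and $0<\alpha\le\frac14$. Among the negative fundamental discriminants with $|D|\le X$:
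\begin{enumerate}[label=(\roman*)]
\item all but $O(X/K)$ satisfy
\[ \bigg|\frac{L'}{L}(1,\chi_D)-\frac16\,\hei(j(\tau_D))+\frac12\log|D|-C\bigg|\le\frac{K}{(|D|\log\log|D|)^{1/4}}; \]
\item all but $O(X^{1-4\alpha+\eps})$ satisfy $|\Err(D)|\le|D|^{-1/4+\alpha}$;
\item for $X$ large, $\gg X^{1-\eps}$ of them satisfy $|\Err(D)|\ge\frac12\mathcal V^{1/2}|D|^{-1/4}$.
\end{enumerate}
\end{cor}

Parts (i) and (ii) follow from Markov's inequality. For (iii), the remaining $D$ contribute at most $\frac12\mathcal VX^{1/2}$ to the second moment, and one applies Cauchy--Schwarz with the fourth moment.

Two questions are left open. We do not improve \eqref{weyl} for \emph{every} $D$; this appears to require breaking the Weyl bound for quadratic twists. Also, for the sum in Theorem \ref{T2} we only have the lower bound $X^{3/4-\eps}$ given by (iii).

\subsection{Method and earlier work}
We expand $\Err(D)$ spectrally (section \ref{s3}) and compute the second moment of each piece against short Dirichlet polynomials (section \ref{s4}), using Soundararajan's Poisson summation method \cite{S1}. Each spectral component biases the values $\chi_D(p)$ in its own way. As in Kakutani's theorem on product measures, different biases give mutually singular laws, and this yields Theorem \ref{T1}. Variances of Weyl sums of fixed cusp forms were computed by Luo--Rudnick--Sarnak \cite{LRS}; see also \cite{Liu}. Here the continuous spectrum must be included, and it is what makes $\mathcal V$ visibly positive.

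In Theorem \ref{T2}, the cuspidal part is handled by a simple form of an idea of Radziwi{\l}{\l}--Soundararajan \cite{RS}. For the continuous part we adapt Harper's barrier method for random multiplicative functions and character sums \cite{H1,H2}, which is the origin of the factor $(\log\log X)^{-1/4}$. Theorem \ref{T3} uses the resonance method \cite{S2}, with a resonator to which no cusp form can respond strongly.

\begin{ntt}
The letter $D$ always denotes a negative fundamental discriminant, and $p$ a prime. The small number $\eps>0$ and the large absolute constant $A$ may change from line to line. Implied constants may depend on $\eps$ and on the weight $W$ below. We use Siegel's bound $L(1,\chi_D)\gg|D|^{-\eps}$ and make no claim of effectivity.
\end{ntt}

\section{Definitions and standard estimates}

\subsection{Averages}
Fix a smooth nonzero $W\ge0$ supported in $[1,2]$, and write $\widetilde W(s)=\int W(x)x^{s-1}dx$. For $X$ large, put
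\[ \av{F}:=\frac{\pi^2}{3\widetilde W(1)X}\sum_DF(D)\,W\Big(\frac{|D|}X\Big),\qquad\|F\|_q:=\av{|F|^q}^{1/q}. \]
For $F\ge0$, upper bounds and asymptotics valid for every such $W$ pass to sums over $|D|\le X$ by a partition of unity.

\subsection{Maass forms}
Let $\B$ be a basis of real-valued even Hecke--Maass cusp forms for $\mathrm{SL}_2(\mathbb Z)$, orthonormal for $dx\,dy/y^2$. Let $E_t=E(\cdot,\frac12+it)$, where $E(z,s)=y^s+\cdots$ is the Eisenstein series. Unless otherwise stated, $\phi$ denotes either some $f\in\B$ or some $E_t$ with $t$ real. It has Laplace eigenvalue $\frac14+t_\phi^2$ and Hecke eigenvalues $\lambda_\phi(n)$. In subscripts we write $t$ for $E_t$. Thus $\lambda_t(p)=2\cos(t\log p)$, and
\begin{gather*}
L(s,E_t\times\chi)=L(s+it,\chi)L(s-it,\chi),\\
L(s,\sym E_t)=\zeta(s)\zeta(s+2it)\zeta(s-2it).
\end{gather*}
The Satake parameters $\alpha_p^{\pm1}$ of $\phi$ have modulus at most $p^{7/64}$ \cite{KS}; we use this without comment. By \cite[Chapter 8]{Iw} and \cite{HL}, for $0<\omega\le1$,
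\begin{equation}\label{RS}
\sum_n\frac{\lambda_f(n)^2}{n^{1+\omega}}=\frac{\zeta(1+\omega)L(1+\omega,\sym f)}{\zeta(2+2\omega)}\ll\frac{t_f^\eps}\omega,\qquad L(1,\sym f)\gg t_f^{-\eps}.
\end{equation}
The spectral large sieve \cite[Chapter 7]{IK} and Weyl's law give
\begin{equation}\label{first}
\sum_{t_f\le T}|L(\tfrac12,f)|\ll T^{2+\eps}.
\end{equation}
Let $\Lambda_D$ be the set of the $h(D)$ Heegner points of discriminant $D$. For $D<-4$, the formulas of Hecke and of Waldspurger--Zhang (see \cite{Zh,DIT}) state that
\begin{gather}
\sum_{\tau\in\Lambda_D}E(\tau,s)=\Big(\frac{\sqrt{|D|}}2\Big)^s\,\frac{\zeta(s)L(s,\chi_D)}{\zeta(2s)},\label{hecke}\\
\Big(\sum_{\tau\in\Lambda_D}f(\tau)\Big)^2=c_0\sqrt{|D|}\;\frac{L(\frac12,f)L(\frac12,f\times\chi_D)}{L(1,\sym f)},\label{wald}
\end{gather}
with an absolute constant $c_0>0$.

\subsection{The quadratic large sieve}
Heath-Brown \cite[Corollary 2]{HB} proved that
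\begin{equation}\label{LS}
\sum_{|D|\le X}\Big|\sum_{n\le N}c_n\chi_D(n)\Big|^2\ll(XN)^\eps(X+N)\sum_{\substack{n_1,n_2\le N\\ n_1n_2=\square}}|c_{n_1}c_{n_2}|.
\end{equation}
By \eqref{RS},
\[ \sum_{n_1n_2=\square}\frac{|\lambda_\phi(n_1)\lambda_\phi(n_2)|}{(n_1n_2)^{1/2+\eps}}=\prod_p\Big(1+O\Big(\frac{1+\lambda_\phi(p)^2}{p^{1+2\eps}}\Big)\Big)\ll(1+|t_\phi|)^\eps. \]
So the approximate functional equation gives, for $\frac12\le\Re s\le1$,
\begin{equation}\label{LS2}
\sum_{|D|\le X}|L(s,\phi\times\chi_D)|^2\ll\big(X(|s|+|t_\phi|)\big)^{1+\eps}.
\end{equation}

\subsection{Random characters}
Let $\Omega$ be the space of completely multiplicative functions $\chi$ with values in $\{0,\pm1\}$. Under the measure $\PP$, the $\chi(p)$ are independent and symmetric, and $\PP(\chi(p)=0)=1/(p+1)$. Thus $\E\chi(n)=\one_{n=\square}\prod_{p\mid n}\frac p{p+1}$.

Let $\PP_\phi$ be the product measure obtained by weighting the law of each $\chi(p)$ by the Euler factor $L_p(\frac12,\phi\times\chi)$ and renormalizing. With $Q_p=(1+\frac1p)^2-\lambda_\phi(p)^2/p\in(0,\frac94]$, this means
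\[ \PP_\phi(\chi(p)=0)=\frac{Q_p}{p+1+Q_p},\qquad\PP_\phi(\chi(p)=\pm1)=\frac{p+1\pm\lambda_\phi(p)\sqrt p}{2(p+1+Q_p)}. \]
In particular,
\begin{equation}\label{bias}
\E_\phi\chi(p)=\frac{\lambda_\phi(p)}{\sqrt p}\cdot\frac p{p+1+Q_p},\qquad\E_\phi\chi(p)^2=1+O\Big(\frac1p\Big).
\end{equation}
The following two products are $\asymp1$, uniformly in $\phi$:
\[ \mathfrak a_\phi:=\prod_p\Big(1-\frac1p\Big)\Big(1+\frac{Q_p}{p+1}\Big),\qquad\mathfrak b_\phi:=\prod_p\E_\phi\Big(1-\frac{\chi(p)}p\Big)^2. \]
A \emph{polynomial of size $N$} is a function $w(\chi)=\sum_{\ell\le N}c_\ell\chi(\ell)$ with $\sum|c_\ell|\le N$. Inside $\av\cdot$, functions on $\Omega$ are evaluated at $\chi_D$.

\section{From \texorpdfstring{$\Err(D)$}{E(D)} to Weyl sums}\label{s3}

For $z=x+iy$ let
\[ \Phi(z):=-\log\big(y|\eta(z)|^4\big)-\tfrac16\log^+|j(z)|+\gamma-\log2-C, \]
where $\eta$ is Dedekind's function and $\gamma$ is Euler's constant. This is an even Lipschitz function on the modular surface, equal to $-\log y+O(1)$ near the cusp. The definition of $C$ in \cite{Taf} says exactly that $\Phi$ has mean zero. Kronecker's limit formula gives
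\[ \frac{L'}L(1,\chi_D)=-\frac1{h(D)}\sum_{\tau\in\Lambda_D}\log\big(\Im(\tau)|\eta(\tau)|^4\big)-\frac12\log|D|+\gamma-\log2. \]
The $j(\tau)$, $\tau\in\Lambda_D$, are the conjugates of the algebraic integer $j(\tau_D)$, so
\begin{equation}\label{EPhi}
\Err(D)=\frac1{h(D)}\sum_{\tau\in\Lambda_D}\Phi(\tau).
\end{equation}

Let $\sigma$ be the probability measure on the modular surface that $j$ carries to the uniform measure on the unit circle. Define
\[ a_f:=\frac{\pi\,\sigma(f)}{3(\frac14+t_f^2)},\qquad b(t):=\frac{\sigma(E_{-t})\,\zeta(\frac12+it)}{12\cdot2^{1/2+it}(\frac14+t^2)},\qquad\kappa_f:=|a_f|\,|L(\tfrac12,f)|^{1/2}\,t_f^{1/3}, \]
and
\begin{gather*}
R_f(D):=\frac{a_f}{|D|^{1/4}}\sum_{\tau\in\Lambda_D}f(\tau),\qquad I_t(D):=\frac{b(t)}{\zeta(1+2it)}|D|^{it/2}L(\tfrac12+it,\chi_D),\\
R_E:=\int_\R I_t\,dt,\qquad R:=R_E+\sum_{f\in\B}R_f.
\end{gather*}

\begin{lem}\label{spec}
For $D<-4$ we have
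\begin{equation}\label{ER}
\Err(D)=\frac{\pi\,R(D)}{|D|^{1/4}L(1,\chi_D)},
\end{equation}
and $I_t=I_{-t}$. Moreover:
\begin{enumerate}[label=(\roman*)]
\item $\sum_{t_f>T}\kappa_f\ll T^{-1/6+\eps}$ for $T\ge1$;
\item on $0\le\Im t\le\frac1{10}$, the function $b$ is holomorphic, not identically zero, and $\ll(1+|t|)^{-4/3+\eps}$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\Delta=y^2(\partial_x^2+\partial_y^2)$. The Euclidean Laplacian of $\log^+|\cdot|$ is $2\pi$ times the uniform probability measure on the unit circle, so $\Delta\Phi=1-\frac\pi3\sigma$ as distributions. Apply Green's formula to $\Phi$ and $\phi$ below height $Y$. The boundary terms are $O_\phi(Y^{-1/2+\eps})$, and $\phi$ has integral zero. Hence
\[ \int\Phi\phi\,\frac{dx\,dy}{y^2}=\frac{\pi\,\sigma(\phi)}{3(\frac14+t_\phi^2)}. \]
The only critical values of $j$ are $0$ and $1728$. So $\sigma$ lives on a smooth compact curve and gives mass $O(r)$ to balls of radius $r$. On compact sets, the heat kernel at time $T^{-2}$ is $\ll T^2\exp(-T^2\mathrm{dist}^2/A)$. Integrating its spectral expansion against $\sigma\otimes\sigma$ gives
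\begin{equation}\label{kuz}
\sum_{t_f\le T}\sigma(f)^2+\int_{-T}^T|\sigma(E_t)|^2dt\ll T.
\end{equation}
With a point mass in place of $\sigma$, the same argument gives $T^2$. By Cauchy--Schwarz, the spectral expansion of $\Phi$ therefore converges absolutely and locally uniformly. Inserting it in \eqref{EPhi}, and using \eqref{hecke} and $h(D)=\sqrt{|D|}L(1,\chi_D)/\pi$, we get \eqref{ER}. The function $I_t$ is even because $E_{-t}(z')E_t(z)$ is.

Part (i) follows from \eqref{kuz}, \eqref{first} and Cauchy--Schwarz. For (ii), let $\omega=\Im t$. The convexity bound for Epstein zeta functions gives $\sigma(E_{-t})\ll(1+|t|)^{1/2-\omega+\eps}$. Weyl's bound and convexity give $\zeta(\frac12+it)\ll(1+|t|)^{1/6+2\omega/3+\eps}$. Finally, $b\not\equiv0$ since $\sigma(E(\cdot,s))>0$ for $s>1$.
\end{proof}

From \eqref{RS}, \eqref{wald}, \eqref{LS2} and Lemma \ref{spec} (ii) we obtain
\begin{equation}\label{L4}
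\|R_f\|_4\ll X^\eps\kappa_f\,t_f^{-1/12+\eps},\qquad\|I_t\|_4\ll X^\eps(1+|t|)^{-13/12+\eps}.
\end{equation}
Hence $\|R\|_4\ll X^\eps$. With \eqref{ER} and Siegel's bound, this proves the second assertion of Theorem \ref{T1}.

\section{On twisted second moments}\label{s4}

Put
\[ \rho_f:=2c_0\,\mathfrak a_f\,a_f^2\,L(\tfrac12,f)\ll\kappa_f^2\,t_f^{-2/3},\qquad\rho(t):=4\pi\,\mathfrak a_t\,|b(t)|^2. \]
The rest of the paper rests on the following proposition.

\begin{prop}\label{key}
There is an absolute $\delta>0$ such that, for every polynomial $w$ of size $X^\delta$:
\begin{enumerate}[label=(\roman*)]
\item $\av w=\E w+O(X^{-\delta})$;
\item $\av{wR_E^2}=\int_\R\rho(t)\,\E_tw\,dt+O(X^{-\delta})$;
\item $\av{wR_f^2}=\rho_f\,\E_fw+O(\kappa_f^2X^{-\delta})$, uniformly for $f\in\B$.
\end{enumerate}
In particular $\rho_f\ge0$, $\|R_f\|_2\ll\kappa_f$ and $\|R_E\|_2\ll1$.
\end{prop}

\subsection{Lemmas}

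\begin{lem}\label{euler}
Let $\phi\in\B$, or $\phi=E_t$ with $|\Im t|\le\frac1{10}$. Then
\[ \mathcal M_\phi(s,\ell):=\sum_n\frac{\lambda_\phi(n)\,\E\chi(n\ell)}{n^s}=L(2s,\sym\phi)\,H_\phi(s,\ell), \]
where, for $\Re s\ge\frac13$, the function $H_\phi$ is holomorphic (also in $t$) and $\ll\ell^\eps$. If $\phi\in\B$ or $t$ is real, then $H_\phi(\frac12,\ell)=\mathfrak a_\phi\,\E_\phi\chi(\ell)$.
\end{lem}
\begin{proof}
If $p^e\,\|\,\ell$, the Euler factor of $\mathcal M_\phi$ at $p$ is $\E[\chi(p^e)L_p(s,\phi\times\chi)]$. For $p\mid\ell$ the corresponding factor of $H_\phi$ is $O(1)$. For $p\nmid\ell$, the identity $\sum_k\lambda_\phi(p^{2k})p^{-2ks}=(1-p^{-4s})L_p(2s,\sym\phi)$ shows that it equals
\[ \frac p{p+1}(1-p^{-4s})+\frac1{p+1}L_p(2s,\sym\phi)^{-1}=1+O(p^{-4/3}). \]
Since $L_p(1,\sym\phi)^{-1}=(1-\frac1p)Q_p$, at $s=\frac12$ this is the factor of $\mathfrak a_\phi$. The last claim now follows from the definition of $\PP_\phi$.
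\end{proof}

Write $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$ and $\Gamma_\phi(s)=\prod_\pm\Gamma_\R(s+1\pm it_\phi)$. The entire function
\[ \Lambda_\phi(s,D):=|D|^{s-1/2}\,\Gamma_\phi(s)L(s,\phi\times\chi_D) \]
is invariant under $s\mapsto1-s$.

\begin{lem}\label{mom}
Let $v\in\R$, $\ell\ge1$ and $N=\ell(2+|t_\phi|+|v|)$. Let $U$ be smooth and supported in $[1,2]$. If $\phi=E_t$, assume that $tv(t^2-v^2)\neq0$ and $\widetilde U(1\pm it)=0$. Then, for an absolute $\delta_0>0$,
\begin{multline*}
\sum_D\chi_D(\ell)\Lambda_\phi(\tfrac12+iv,D)\,U\Big(\frac{|D|}X\Big)
=\frac3{\pi^2}\sum_\pm\Gamma_\phi(\tfrac12\pm iv)\mathcal M_\phi(\tfrac12\pm iv,\ell)\,\widetilde U(1\pm iv)X^{1\pm iv}\\
+O\big(|\Gamma_\phi(\tfrac12+iv)|\,\|U\|_{C^A}N^AX^{1-\delta_0}\big).
\end{multline*}
\end{lem}
\begin{proof}
We may assume $\|U\|_{C^A}\le1$. The function
\[ G(s):=\sum_\pm\frac{\exp\big((s-\frac12\mp iv)^2\big)}{s-\frac12\mp iv} \]
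satisfies $G(1-s)=-G(s)$. Hence $G(\frac12)=0$, and
\[ \Lambda_\phi(\tfrac12+iv,D)=\frac1{2\pi i}\int_{(c)}\Lambda_\phi(s,D)G(s)\,ds\qquad(c>\tfrac12). \]
By Stirling's formula, on each line used below, the integral of $|\Gamma_\phi G|$ against a fixed power of $|s|$ is $\ll|\Gamma_\phi(\frac12+iv)|N^A$.

Let $d$ run over the negative integers $\equiv0,1\pmod 4$. A discriminant $Dm^2$ has the form $a^2d$ exactly when $a\mid m$. So our sum equals $\sum_a\mu(a)\frac1{2\pi i}\int_{(c)}\Gamma_\phi(s)G(s)S_a(s)\,ds$, where
\[ S_a(s):=\sum_d\chi_{a^2d}(\ell)\,L(s,\phi\times\chi_{a^2d})\,F(a^2|d|),\qquad F(x):=x^{s-1/2}U(x/X). \]
Here the $L$-function is $\sum_n\lambda_\phi(n)\chi_{a^2d}(n)n^{-s}$, with the Kronecker symbol. Let $Y\ge1$ be a parameter.

\step1 The terms $a>Y$. Take $c=\frac12+\eps$ and write $a^2d=Dm^2$. The Euler factors at $p\mid m$ cost $m^\eps$, so \eqref{LS2} gives
\[ \sum_{a>Y}|S_a(s)|\ll X^\eps\sum_{m>Y}\ \sum_{|D|\le2X/m^2}|L(s,\phi\times\chi_D)|\ll N|s|\,\frac{X^{1+\eps}}Y. \]

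\step2 Poisson summation. For $a\le Y$ take $c=5$, expand the $L$-function, and fix $d\equiv r\pmod8$. The term $n$ vanishes unless $(n\ell,a)=1$. The value $\chi_d(2)$ depends only on $r$. If $m$ is the odd part of $n\ell$, then
\[ \sum_{d\equiv r\,(8)}\Big(\frac dm\Big)F(a^2|d|)=\frac1{8ma^2}\sum_{k\in\mathbb Z}\xi_{k,r}(m)\,G_k(m)\,\widehat F\Big(\frac k{8ma^2}\Big). \]
Here $\widehat F(y)=\int_0^\infty F(x)e^{2\pi ixy}dx$, the factor $\xi_{k,r}(m)$ has modulus $1$ and depends on $m$ only modulo $8$, and $G_k$ is the normalized Gauss sum of \cite[Lemma 2.3]{S1}. We need only that $G_k$ is multiplicative, that $|G_k(m)|\le m$, and that for $p\nmid k$ we have $G_k(p)=(\frac kp)\sqrt p$ and $G_k(p^e)=0$ for $e\ge2$.

\step3 The terms $k\ne0$. With $u=s+\frac12-z$ and $\pm$ the sign of $y$,
\[ \widehat F(y)=\frac1{2\pi i}\int_{(2)}X^z\,\widetilde U(z)\,\Gamma(u)e^{\pm i\pi u/2}(2\pi|y|)^{-u}dz. \]
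The powers of $2$ in $n$ contribute a bounded factor. Expand $\xi_{k,r}$ in the characters $\psi$ modulo $8$, and let $\ell'$ be the odd part of $\ell$. The sum over odd $n$ becomes
\[ \mathcal D_k(z)=\sum_{(n,2a)=1}\frac{\lambda_\phi(n)\psi(n)G_k(n\ell')}{n^{z+1/2}}. \]
Let $\psi_k=\psi\cdot(\frac{4k}{\cdot})$ and $\Re z\ge\frac34$. At $p\nmid2ak\ell$ the Euler factor of $\mathcal D_k$ is $1+\lambda_\phi(p)\psi_k(p)p^{-z}$. At any other prime it is $O(p^e)$, where $p^e\,\|\,\ell'$. So $\mathcal D_k(z)$ is $L(z,\phi\times\psi_k)$ times a holomorphic function that is $\ll\ell(a|k|\ell)^\eps$. Poles occur only if $\phi=E_t$; they are then simple, lie at $z=1\pm it$, and are cancelled by $\widetilde U$. Move to $\Re z=\frac34$ and use the convexity bound. There $\Re u=\frac{19}4$, so the sum over $k$ converges. These terms contribute $\ll(aN|s|)^AX^{3/4}$ to $S_a(s)$.

\step4 The terms $k=0$. The density of the $d$'s is $\frac12$, and the mean of $\chi_d(n\ell)$ over them is $\one_{n\ell=\square}\prod_{p\mid n\ell}(1-\frac1p)$. So these terms contribute
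\[ X^{s+1/2}\,\widetilde U(s+\tfrac12)\,\frac1{2a^2}\sum_{\substack{n\ell=\square\\(n\ell,a)=1}}\frac{\lambda_\phi(n)}{n^s}\prod_{p\mid n\ell}\Big(1-\frac1p\Big) \]
to $S_a(s)$. On $\Re s=\frac12+\eps$ the series converges absolutely and is $\ll N$, by \eqref{RS}. We move to that line and restore the terms $a>Y$, with an error as in step 1. Summing against $\mu(a)$ leaves
\[ \frac3{\pi^2}\cdot\frac1{2\pi i}\int\Gamma_\phi(s)G(s)\mathcal M_\phi(s,\ell)\,X^{s+1/2}\,\widetilde U(s+\tfrac12)\,ds. \]
Move to $\Re s=\frac13$ using Lemma \ref{euler}. If $\phi=E_t$, the poles of $\mathcal M_\phi$ at $\frac12$ and $\frac12\pm it$ are cancelled by $G$ and $\widetilde U$ respectively. The poles of $G$ give the main term. The total error is
\[ \ll|\Gamma_\phi(\tfrac12+iv)|\,N^A\big(X^{1+\eps}/Y+Y^AX^{3/4}+X^{5/6}\big), \]
and we take $Y$ to be a small power of $X$.
\end{proof}

\subsection{Proof of Proposition \ref{key}}
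For (i), use the same sieve. Since $\chi_d(\ell)$ has period $4\ell$ in $d$, each $a\le\sqrt{2X}$ gives its mean value with error $O(\ell)$. Hence $\av{\chi(\ell)}=\E\chi(\ell)+O(\ell X^{-1/2})$.

For (iii), Lemmas \ref{euler} and \ref{mom} with $v=0$, together with \eqref{wald}, give
\[ \av{\chi(\ell)R_f^2}=\rho_f\,\E_f\chi(\ell)+O\big(\kappa_f^2(\ell t_f)^AX^{-\delta_0}\big). \]
This suffices when $t_f\le X^{20\delta}$ and $\delta$ is small. When $t_f>X^{20\delta}$, both $\av{wR_f^2}$ and $\rho_f\E_fw$ are $\ll X^{\delta+\eps}\kappa_f^2t_f^{-1/6+\eps}\ll\kappa_f^2X^{-\delta}$, by \eqref{L4}.

For (ii), take real $t_1,t_2$ with $t_1t_2(t_1^2-t_2^2)\ne0$, and put $v=\frac12(t_1+t_2)$ and $t=\frac12(t_1-t_2)$. The function $g(x)=b(x)/\big(\zeta(1+2ix)\Gamma_\R(\frac32+ix)\big)$ is even, because $I_x$ is, and
\[ I_{t_1}I_{t_2}=g(t_1)g(t_2)\,\Lambda_{E_t}(\tfrac12+iv,D)=g(t_1)g(t_2)\,\Lambda_{E_v}(\tfrac12+it,D). \]
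Write $W=U_1+U_2$, where
\[ \widetilde U_1(z)=\frac{(z-1)^2+t^2}{t^2-v^2}\,\widetilde W(z),\qquad\widetilde U_2(z)=\frac{(z-1)^2+v^2}{v^2-t^2}\,\widetilde W(z). \]
Both functions arise from $W$ by differential operators, so they are supported in $[1,2]$. Apply Lemma \ref{mom} to $U_1$ with the first expression for $I_{t_1}I_{t_2}$, and to $U_2$ with the second. The denominator $v^2-t^2=t_1t_2$ does no harm, since $b(x)/(x\zeta(1+2ix))$ is bounded. By Lemma \ref{euler} we get
\[ \av{\chi(\ell)I_{t_1}I_{t_2}}=\sum_{\pm,\pm}J(\pm t_1,\pm t_2)+O\big((\ell(2+|t_1|+|t_2|))^AX^{-\delta_0}\big), \]
where
\[ J(t_1,t_2):=b(t_1)b(t_2)\,\zeta(1+it_1+it_2)\,H_{E_t}(\tfrac12+iv,\ell)\,X^{iv}\,\frac{\widetilde W(1+iv)}{\widetilde W(1)}. \]

Multiply by $e^{-(t_1^2+t_2^2)/T^2}$ with $T\ge1$, and integrate over $t_2$ and then $t_1$. Taking principal values in $t_2$, the four terms contribute equally. In $J(t_1,t_2)$, move to $\Im t_2=\frac1{10}$. By Lemmas \ref{spec} (ii) and \ref{euler}, the new line contributes $O(\ell^\eps X^{-1/20})$ in total. At $t_2=-t_1$, the residue of $J$ times $\pi i$ is $\pi|b(t_1)|^2\mathfrak a_{t_1}\E_{t_1}\chi(\ell)$. Thus, with $R_{E,T}=\int e^{-t^2/T^2}I_t\,dt$ and assuming $\delta_0\le\frac1{20}$,
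\[ \av{\chi(\ell)R_{E,T}^2}=\int_\R e^{-2t^2/T^2}\rho(t)\,\E_t\chi(\ell)\,dt+O\big((\ell T)^AX^{-\delta_0}\big). \]
By \eqref{L4}, $\|R_E\|_2\ll X^\eps$ and $\|R_E-R_{E,T}\|_2\ll X^\eps T^{-1/13}$. Removing the Gaussian on the right costs $O(1/T)$. Taking $T$ to be a small power of $X$, and then $\delta$ small, proves (ii). \qed

\section{The mean square of \texorpdfstring{$\Err(D)$}{E(D)}}

We first remove the factor $L:=L(1,\chi_D)$ from \eqref{ER}. Let $Y=X^{\delta/5}$ and $\m(\chi):=\sum_{n\le Y}\mu(n)\chi(n)/n$.

\begin{lem}\label{L1}
We have $\|L^{-1}-\m\|_4\ll X^\eps Y^{-1/4}$ and $\|L^{-1}\|_4\ll1$.
\end{lem}
\begin{proof}
By P\'olya--Vinogradov, $L\m-1=\sum_{Y<n\le XY}c_n\chi_D(n)/n+O(X^{-1/3})$, with $c_n\ll n^\eps$ independent of $D$. Applying \eqref{LS} on dyadic ranges gives $\|L\m-1\|_2^2\ll X^\eps/Y$. The first claim follows, since $L^{\pm1}$ and $\m$ are $\ll X^\eps$. For the second, Proposition \ref{key} (i) gives $\av{\m^4}\le\sum_{n=\square}d_4(n)/n+o(1)\ll1$.
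\end{proof}

For $f\in\B$ and $P\ge3$ we set
\begin{equation}\label{Sf}
S_f:=\sum_{p\le P}\frac{\lambda_f(p)\chi(p)}{\sqrt p},\qquad V_f:=\sum_{p\le P}\frac{\lambda_f(p)^2}p.
\end{equation}
By \eqref{bias}, under $\PP_\phi$ the sum $S_f$ has mean $\sum_{p\le P}\lambda_f(p)\lambda_\phi(p)/p+O(1)$ and variance at most $V_f$.

\subsection{Proof of Theorem \ref{T1}}
By Lemma \ref{L1} and $\|R\|_4\ll X^\eps$, we have $\|R/L-\m R\|_2=o(1)$. It remains to find the limit of $\av{\m^2R^2}$.

Since $|\E_\phi\chi(p)|\le2p^{-1/3}$, the series $\sum|\E_\phi\chi(n_1n_2)|/(n_1n_2)$ over squarefree $n_1,n_2$ has a convergent majorant independent of $\phi$. So $\m\to\m_\infty:=\prod_p(1-\chi(p)/p)$ in $L^2(\PP_\phi)$, uniformly in $\phi$, and $\E_\phi\m_\infty^2=\mathfrak b_\phi$. Define finite measures on $\Omega$ by
\[ \nu_f:=\rho_f\,\m_\infty^2\,\PP_f,\qquad\nu_E:=\int_\R\rho(t)\,\m_\infty^2\,\PP_t\,dt. \]
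If $\mathcal S\subset\Omega$ depends on finitely many primes, then $\one_{\mathcal S}$ is a fixed polynomial. Proposition \ref{key} therefore gives
\[ \av{\one_{\mathcal S}\,\m^2R_i^2}\longrightarrow\nu_i(\mathcal S)\qquad(i\in\B\cup\{E\}). \]

Fix $f\in\B$ and $i\ne f$. By Rankin--Selberg theory (see \cite{LWY}), for each fixed $\phi$,
\[ \sum_{p\le P}\frac{\lambda_f(p)\lambda_\phi(p)}p=(\one_{\phi=f}+o(1))\log\log P. \]
Let $\mathcal S_P=\{S_f>\frac12\log\log P\}$. By Chebyshev's inequality, $\PP_\phi(\mathcal S_P)\to\one_{\phi=f}$ as $P\to\infty$. By dominated convergence, $\nu_f(\Omega\setminus\mathcal S_P)\to0$ and $\nu_i(\mathcal S_P)\to0$. Cauchy--Schwarz on $\mathcal S_P$ and on its complement gives
\[ \limsup_{X\to\infty}\av{\m^2|R_fR_i|}\le\sqrt{\nu_f(\Omega)\,\nu_i(\mathcal S_P)}+\sqrt{\nu_f(\Omega\setminus\mathcal S_P)\,\nu_i(\Omega)}. \]
Letting $P\to\infty$, we see that every cross term in $\av{\m^2R^2}$ tends to $0$.

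Proposition \ref{key} also gives $\|\m R_E\|_2\ll1$ and $\|\m R_f\|_2\ll\kappa_f$. Since $\sum\kappa_f<\infty$, we may take limits term by term, and $\av{R^2/L^2}\to\sum_i\nu_i(\Omega)$. By \eqref{ER} and partial summation, the theorem holds with
\begin{equation}\label{V}
\mathcal V=6\bigg(\sum_{f\in\B}\rho_f\,\mathfrak b_f+\int_\R\rho(t)\,\mathfrak b_t\,dt\bigg).
\end{equation}
This is positive because $b\not\equiv0$. \qed

\section{Estimating the typical error with a barrier}

In this section $n$ is the largest integer with $2^n\le(\log X)^{1/100}$, and $P=\exp(2^n)$. Thus $n\asymp\log\log X$. We prove two propositions.

\begin{prop}\label{cusp}
$\|R-R_E\|_1\ll n^{-1/2}$.
\end{prop}

\begin{prop}\label{eis}
$\|R_E\|_{4/3}\ll n^{-1/4}$.
\end{prop}

Theorem \ref{T2} follows from these. Indeed, $\|R-R_E\|_2\ll\sum\kappa_f\ll1$, so $\|R-R_E\|_{4/3}\ll n^{-1/4}$ by H\"older's inequality. Lemma \ref{L1} then gives $\|R/L\|_1\le\|R\|_{4/3}\|L^{-1}\|_4\ll n^{-1/4}$, and we conclude by \eqref{ER}.

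\subsection{Lemmas}
The first lemma is a ballot estimate. Its proof, by correlation and optional stopping, is in the spirit of \cite{DSW}.

\begin{lem}\label{ballot}
Let $u\ge1$. Let $\xi_1,\dots,\xi_n$ be independent with mean zero and $\E\xi_i^6\le B$, and let $Z_k=\xi_1+\dots+\xi_k$. Suppose that $\E Z_k^2\ge k$ for $u\le k\le n$. Then
\[ \PP\big(Z_k\le u+k^{1/4}\text{ for all }k\le n\big)\ll_Bu/\sqrt n. \]
\end{lem}
\begin{proof}
Let $\theta$ be the first $k$ with $Z_k>u+k^{1/4}$ (or $\infty$), and let $q_k=\sqrt k\,\PP(\theta>k)$. Suppose $u\le k\le n$. As $\E Z_k^4\ll k^2$, the negative part of $Z_k$ satisfies $\E Z_k^-=\frac12\E|Z_k|\gg\sqrt k$. Both $Z_k^-$ and $\one_{\theta>k}$ are nonincreasing in each $\xi_i$. Harris' inequality and optional stopping give
\[ q_k\ll\E[Z_k^-;\theta>k]\le\E[u+k^{1/4}-Z_k;\theta>k]=\E[u+k^{1/4};\theta>k]+\E[Z_\theta;\theta\le k]. \]
Now $Z_\theta\le u+\theta^{1/4}+\xi_\theta\le u+2\theta^{1/4}+\sum_i\xi_i^6\,i^{-5/4}$. Hence
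\[ q_k\ll u+\E\min(\theta,k)^{1/4}\ll u+\sum_{i<k}i^{-5/4}q_i. \]
This bound is trivial for $k<u$. Since $\sum i^{-5/4}$ converges, Gronwall's inequality gives $q_n\ll u$.
\end{proof}

\begin{lem}\label{transfer}
Let $M\le(\log P)^2$. Let $\mathcal L_1,\dots,\mathcal L_M$ be real linear forms $\sum_{p\le P}c_p\chi(p)$ with $|c_p|\le2/\sqrt p$, and let $F:\R^M\to[0,1]$ be $1$-Lipschitz for the maximum norm. Then parts (i) and (ii) of Proposition \ref{key} hold for $w=F(\mathcal L_1,\dots,\mathcal L_M)$, with error $O(1/\log P)$.
\end{lem}
\begin{proof}
Fix a probability density $\psi$ on $\R$ with finite first absolute moment and with characteristic function supported in $[-1,1]$. Let $T=(\log P)^3$, and let $F_T$ be the convolution of $F$ with $\prod_iT\psi(Tx_i)$. Then $F-F_T\ll M/T\le1/\log P$. By Bernstein's inequality, every partial derivative of $F_T$ of order $k$ is bounded by $T^k$.

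Let $q\asymp(\log P)^{12}$ be even, and let $F_*$ be the Taylor polynomial of $F_T$ at $0$ of degree $q-1$. Then
\[ |F_T(x)-F_*(x)|\le r(x):=\frac{(TM)^q}{q!}\sum_{i\le M}x_i^q. \]
Both $F_*(\mathcal L)$ and $r(\mathcal L)$ are polynomials of size $P^{O(q)}=X^{o(1)}$, so Proposition \ref{key} applies to them. Under $\PP$ or any $\PP_t$, each $\mathcal L_i$ has mean $O(n)$, and $\sum c_p^2\ll n$. By Hoeffding's inequality its $L^q$-norm is $\ll n\sqrt q$. So $r(\mathcal L)$ has mean at most $M(ATMn/\sqrt q)^q\ll1/\log P$. The lemma follows because all the measures involved are positive and of bounded mass.
\end{proof}

\subsection{Proofs of Propositions \ref{cusp} and \ref{eis}}

\begin{proof}[Proof of Proposition \ref{cusp}]
By Lemma \ref{spec} (i), the forms with $t_f>n^4$ contribute $O(n^{-1/2})$. Let $t_f\le n^4$, and take $S_f,V_f$ as in \eqref{Sf}.

We claim that $V_f\gg n$. Let $\omega=2^{-n/2}$. Since $L'(s,\sym f)\ll t_f^A$ on $[1,2]$, \eqref{RS} gives $\sum_m\lambda_f(m)^2m^{-1-\omega}\gg(\omega t_f)^{-1}$. Taking logarithms, $\sum_p\lambda_f(p)^2p^{-1-\omega}\gg n$. By \eqref{RS} with $\omega/2$, the primes $p>P$ contribute $\ll P^{-\omega/2}t_f/\omega=o(1)$. This proves the claim.

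Proposition \ref{key} gives $\|S_f\|_2^2\ll V_f$ and $\|(S_f-V_f)R_f\|_2^2\ll\kappa_f^2V_f$. Therefore
\[ V_f\|R_f\|_1\le\|S_f\|_2\|R_f\|_2+\|(S_f-V_f)R_f\|_1\ll\kappa_fV_f^{1/2}. \]
So $\|R_f\|_1\ll\kappa_fn^{-1/2}$, and we sum over $f$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{eis}]
For $t\ge0$ and $i\ge1$, let $t^{(i)}$ be $t$ rounded down to a multiple of $2^{-i-\lceil2\log_2i\rceil}$. For $2^{i-1}<\log p\le2^i$, put $c_t(p)=\lambda_{t^{(i)}}(p)/\sqrt p$. Then $|c_t(p)-\lambda_t(p)/\sqrt p|\le2/(i^2\sqrt p)$. For $1\le k\le n$ define
\[ S_k(t):=\sum_{1<\log p\le2^k}c_t(p)\chi(p),\qquad V_k(t):=\sum_{1<\log p\le2^k}c_t(p)^2. \]
The grids are nested, so these depend only on $t^{(k)}$, which takes $O(2^kk^2)$ values on each unit interval.

By \eqref{bias}, the mean and the variance of $S_k(t)$ under $\PP_t$ are both $V_k(t)+O(1)$. Since $\lambda_t(p)^2=2+2\cos(2t\log p)$, the classical bound for $1/\zeta$ gives
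\begin{equation}\label{Vk}
\begin{aligned}
V_k(t)&=2k\log2+2\log|\zeta(1+2^{-k}+2it)|+O(1)\\
&\ge2k\log2-2\log\log(t+3)-O(1).
\end{aligned}
\end{equation}
Define on $\Omega$ the function
\[ Z:=\max_{1\le k\le n}\ \max_{0\le t<n}\Big(S_k(t)-V_k(t)-k^{1/4}-3\log(\lfloor t\rfloor+2)\Big). \]

\step1 $\PP(Z>u)\ll e^{-u}$. Under $\PP$ we have $\E e^{S_k(t)}\le e^{V_k(t)/2}$. Hence $\PP(S_k(t)>V_k(t)+y)\le e^{-y-V_k(t)/2}$. By \eqref{Vk} and the union bound,
\[ \PP(Z>u)\ll\sum_{N\ge0}\sum_{k\ge1}2^kk^2\cdot\frac{\log(N+4)}{2^k}\cdot\frac{e^{-u-k^{1/4}}}{(N+2)^3}\ll e^{-u}. \]

\step2 $\int\rho(t)\,\PP_t(Z\le u)\,dt\ll u/\sqrt n$ for $u\ge1$. Let $0\le t<n$. Under $\PP_t$, the walk $S_k(t)-\E_tS_k(t)$ has independent increments with bounded sixth moments. By \eqref{Vk}, its variance is at least $k$ once $k\ge A\log(t+2)$. If $Z\le u$, the walk stays below $u+A\log(t+2)+k^{1/4}$. So Lemma \ref{ballot} gives
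\[ \PP_t(Z\le u)\ll\frac{u+\log(t+2)}{\sqrt n}. \]
The claim follows, since $\PP_{-t}=\PP_t$ and $\rho(t)\ll(1+|t|)^{-5/2}$.

\step3 Return to discriminants. The function $Z$ is a $1$-Lipschitz function of $O(n^32^n)$ linear forms, which is fewer than $(\log P)^2$. Apply Lemma \ref{transfer} to $\min(1,(Z-u+1)^+)$ and to $\min(1,(u+1-Z)^+)$. For $1\le u\le n/2$, steps 1 and 2 yield
\[ \av{\one_{Z>u}}\ll e^{-u},\qquad\av{\one_{Z\le u}R_E^2}\ll u/\sqrt n. \]
Split the discriminants into the sets $\{Z\le1\}$, $\{u-1<Z\le u\}$ for integers $2\le u\le n/2$, and the rest. H\"older's inequality on each set, with $\|R_E\|_2\ll1$ on the last one, gives
\[ \av{|R_E|^{4/3}}\ll\sum_{u\ge1}\Big(\frac u{\sqrt n}\Big)^{2/3}e^{-u/3}+e^{-n/6}\ll n^{-1/3}.\qedhere \]
\end{proof}

\section{Large values of \texorpdfstring{$\Err(D)$}{E(D)}}

Let $K=c_1(\log X)^{1/3}$, and let $c_1,\beta>0$ be small absolute constants. Put
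\[ r(p):=\beta\,\frac{\log p}{\sqrt p}\Big(1-\frac{\log p}K\Big)^+,\qquad\mathcal N:=\exp\Big(\sum_pr(p)^2\Big). \]

\begin{lem}\label{res}
There is a real polynomial $M$, with $M^2$ of size $X^\delta$, such that
\[ \E M^2\ll\mathcal N,\qquad\E_fM^2\ll\mathcal Nt_f^{2/3}\quad(f\in\B),\qquad\E_tM^2\gg\mathcal Ne^{\beta K}\quad(|t|\le1/K). \]
\end{lem}
\begin{proof}
Let $\Pi(z)=\prod_p(1+zr(p)\chi(p))$. We first prove the three bounds for $\Pi(1)$. Clearly $\E\Pi(1)^2\le\mathcal N$, and \eqref{bias} gives
\[ \E_\phi\Pi(1)^2\asymp\mathcal Ne^{2\beta\Sigma_\phi},\qquad\Sigma_\phi:=\sum_p\frac{\lambda_\phi(p)\log p}p\Big(1-\frac{\log p}K\Big)^+. \]
If $|t|\le1/K$, then $\lambda_t(p)\ge1$ for $p\le e^K$, so $\Sigma_t\ge K/2-O(1)$.

For $f\in\B$ and $1<\Re s\le2$, the Hadamard factorization gives the one-sided bound $-\Re\frac{L'}L(s,f)\le A\log(t_f+|s|)$. Integrate it over $v=\Im s$ against the Fej\'er density $(1-\cos Kv)/(\pi Kv^2)$, whose characteristic function is $(1-|x|/K)^+$, and let $\Re s\to1$. Higher prime powers contribute $O(1)$, so $\Sigma_f\le A\log t_f$. This gives the second bound when $\beta$ is small.

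Now let $M$ be the value at $z=1$ of the Taylor polynomial of $\Pi(z)$ of degree $q$. By Cauchy's formula and \eqref{bias},
\[ \E_\phi(\Pi(1)-M)^2\le4^{-q}\max_{|z|=2}\E_\phi|\Pi(z)|^2\le4^{-q}\exp\Big(4\sum_pr(p)^2+4\sum_p\frac{r(p)|\lambda_\phi(p)|}{\sqrt p}\Big). \]
The same holds for $\E$, without the last sum. The exponent is at most
\[ AK^2+2\beta\sum_{p\le e^K}\frac{\lambda_\phi(p)^2}p. \]
Here the sum is $\ll\log K$ for $\phi=E_t$, and $\ll\log(Kt_f)$ for $\phi=f$, by \eqref{RS} with $\omega=1/K$. Take $q=\lceil A'K^2\rceil$ with $A'$ large, and $\beta$ small. The truncation error is then $O(1)$ under $\PP$ and $\PP_t$, and $O(t_f^{2/3})$ under $\PP_f$. Finally, $M^2$ has size $e^{2Kq}\le X^\delta$ when $c_1$ is small.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}
By Proposition \ref{key} and Lemma \ref{res}, we have $\|M\|_2^2\ll\mathcal N$ and $\|MR_f\|_2^2\ll\kappa_f^2\mathcal N$. Hence $\|M(R-R_E)\|_2^2\ll\mathcal N$. The function $b$ vanishes at most to finite order at $0$, so
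\[ \|MR_E\|_2^2\gg\mathcal Ne^{\beta K}\int_{|t|\le1/K}\rho(t)\,dt\gg\mathcal Ne^{\beta K/2}. \]
It follows that $\|MR\|_2\gg e^{\beta K/4}\|M\|_2>0$. So some $D$ with $X\le|D|\le2X$ has $|R(D)|\gg e^{\beta K/4}$. The theorem follows from \eqref{ER} and $L(1,\chi_D)\ll\log|D|$. \qed

\end{document}
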